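\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\M}{\mathcal M}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Blow up for Oldroyd-B fluids with diffusive stress]{Finite Time Blow Up for Forced Oldroyd-B Fluids with Diffusive Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscous Oldroyd-B flows with stress diffusion $(-\Delta)^\beta$ can blow up in finite time: in two dimensions for every $0<\beta<1$, and in three dimensional creeping flow for every $0<\beta\le1$, the ordinary Laplacian included. The initial stress is smooth and positive definite. The force is $\dv g$, with $g$ arbitrarily small in $L^{1+\e}_tC^\e_x\cap L^2_{t,x}$. With the Laplacian in two dimensions no such force makes the stress unbounded. In this class of forces the Constantin--Kliegl theorem is therefore sharp.
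\end{abstract}

\maketitle

\section{Introduction}

A dilute solution of Hookean polymers is described by the velocity $u$ of the solvent and by a positive definite matrix $\sigma$, the second moment of the end-to-end vector of the molecules. The flow stretches $\sigma$, and $\sigma$ acts on the flow as an added stress. Diffusion of the centers of mass contributes a Laplacian to the equation for $\sigma$, or a fractional Laplacian if the diffusion is anomalous. On the torus $\mathbb T^d$, $d=2,3$, the equations read, in suitable units,
\begin{align}
&\Rey\,(\pa_tu+u\cdot\na u)-\Delta u+\na p=\dv\sigma+\dv g,\qquad \dv u=0,\label{mom}\\
&\pa_t\sigma+u\cdot\na\sigma=(\na u)\sigma+\sigma(\na u)^T-2k(\sigma-\I)-\kappa(-\Delta)^\beta\sigma .\label{sig}
\end{align}
Here $k\ge0$, $\kappa>0$, $0<\beta\le1$, the velocity has mean zero, and $\dv g$ is a body force. Creeping flow is the case $\Rey=0$. The energy balance is
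\begin{equation}\label{en}
\frac d{dt}\int(\Rey|u|^2+\Tr\sigma)+2\int|\na u|^2+2k\int(\Tr\sigma-d)=-2\int g:\na u .
\end{equation}
It allows a stress of size $\ell^{-d}$ on a region of diameter $\ell$, where diffusion acts at the rate $\ell^{-2\beta}$. So $d=2$, $\beta=1$ is critical, and weaker diffusion or higher dimension is supercritical. The coupling is dissipative, however, and it is not clear that the fluid can concentrate elastic energy at anything like the rate that (\ref{en}) permits. We show that it can, with an arbitrarily small loss in the exponent. This gives blow up for $d=2$, $\beta<1$, and for creeping flow with $d=3$, $\beta\le1$ (Theorem \ref{main}).

Without diffusion, local existence goes back to (\cite{gs}), continuation criteria are in (\cite{cm}, \cite{kmt}), small H\"older data are treated in (\cite{cs}), and global weak solutions of the corotational model are in (\cite{lm}). Thin strands of large stress near hyperbolic points were observed numerically in (\cite{ts}). For $d=2$, $\beta=1$, weak solutions were built in (\cite{bb}). Global regularity was proved by Constantin for creeping flow (\cite{c}) and by Constantin and Kliegl with inertia (\cite{ck}); for creeping flow in bounded domains see (\cite{wzz}). With fractional diffusion, global regularity is known for small data (\cite{cwzz}). Large data results with reduced dissipation (\cite{er}, \cite{wan}, \cite{yx}) drop the stretching term or replace it by its corotational part. In particular, without that term every $\beta>0$ gives regularity in the plane (\cite{wan}). In three dimensions, weak solutions were obtained for a diffusive model with modified free energy (\cite{bbm}). We know of no earlier finite energy blow up for (\ref{mom}), (\ref{sig}) with positive stress in the cases considered here.

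Singularities with a force in a well-posedness class were constructed by C\'ordoba, Mart\'inez-Zoroa and Zheng for Navier-Stokes equations with dissipation of small order (\cite{cmz}). We follow their principle: each scale amplifies a seed at the next one, and the errors are placed in the force. Smooth forces have since been reached for porous media flow (\cite{abc}), and by OpenAI for the three dimensional Navier-Stokes equations (see \cite{lr}). The Navier-Stokes mechanisms are inertial, whereas here inertia is absent or negligible. We create seeds with rank one oscillations, a device borrowed from Nash (\cite{nash}) and from convex integration (\cite{ds}).

\section{Forced Oldroyd B: a priori bounds}

A blow up result with a force has content only if the force cannot produce the singularity on its own. We take
\begin{equation}\label{class}
g\in L^{1+\e}(0,T;C^\e)\cap L^2(0,T;L^2),\qquad 0<\e<1 .
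\end{equation}
The second condition keeps the energy and the dissipation finite. The first is subcritical for every $\beta$, since the scale invariant norm of $g$ in creeping flow is $L^1_tL^\infty_x$. If $\Rey=0$, Schauder estimates give $\|\na u\|_{C^\e}\le C(\|\sigma\|_{C^\e}+\|g\|_{C^\e})$, and hence
\[
\frac d{dt}\|\sigma\|_{C^\e}\le C+C(\|\sigma\|_{C^\e}+\|g\|_{C^\e})\|\sigma\|_{C^\e}.
\]
So H\"older bounds persist for a short time even without diffusion. They would persist up to time $T$ if $\dv\sigma$ were removed from (\ref{mom}).

We write
\[
\mathcal L\sigma=\pa_t\sigma+u\cdot\na\sigma-(\na u)\sigma-\sigma(\na u)^T+2k\sigma+\kappa(-\Delta)^\beta\sigma .
\]
For smooth $u$ this operator obeys a comparison principle for symmetric matrices: if $\mathcal LE\ge0$ and $E(0)\ge0$, then $E\ge0$. As in (\cite{ck}), this follows by splitting. Transport acts by congruences, and the semigroup of $(-\Delta)^\beta$ has a positive kernel.

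Let now $d=2$, $\beta=1$, and let $(u,\sigma,g)$ be a smooth solution on $[0,T)$ with $\sigma\ge0$ and (\ref{class}). We adapt the estimates of (\cite{ck}). By (\ref{en}), $\na u\in L^2_{t,x}$. The trace obeys
\begin{equation}\label{trace}
(\pa_t+u\cdot\na-\kappa\Delta)\Tr\sigma\le C|\na u|\Tr\sigma+4k .
\end{equation}
Multiplying by $(\Tr\sigma)^2$ and using the inequalities of Ladyzhenskaya and Gronwall gives $\sigma\in L^\infty_tL^3_x$. By interpolation $g\in L^r_tL^3_x$, where $\frac1r=\frac13+\frac1{3(1+\e)}$ and so $\frac32<r<2$. If $\Rey=0$, it follows that $\na u\in L^r_tL^3_x$.

If $\Rey>0$, then $u\in L^4_{t,x}$. Let $\mathbb P$ be the Leray projector. The operator $e^{t\Delta}\mathbb P\dv$ has norm $O(t^{-3/4})$ from $L^3$ to $L^{12}$. With $\frac1{r_1}=\frac1r-\frac14$, the Hardy-Littlewood-Sobolev inequality gives on $(t_0,t_1)$, $t_1<T$,
\[
\|u\|_{L^{r_1}L^{12}}\le C(t_0)+C\|\sigma+g\|_{L^rL^3}+C\|u\|_{L^4L^4}\|u\|_{L^{r_1}L^{12}} .
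\]
The last term is absorbed if $t_0$ is close to $T$. Thus $u\otimes u\in L^r_tL^3_x$, and maximal regularity gives $\na u\in L^r_tL^3_x$ again.

By Nash's inequality, the propagator of the left side of (\ref{trace}) has norm $O((t-t')^{-1/3})$ from $L^3$ to $L^\infty$, uniformly in the divergence-free drift. As $r>\frac32$, H\"older's and Gronwall's inequalities bound $\|\Tr\sigma\|_{L^\infty}$. We have shown:

\begin{prop}\label{reg}
Let $d=2$, $\beta=1$, $\Rey\ge0$, $T<\infty$. If a smooth solution on $[0,T)$ has $\sigma(0)\ge0$ and a force satisfying (\ref{class}), then $\sup_{t<T}\|\sigma(t)\|_{L^\infty}<\infty$.
\end{prop}

\section{Forced Oldroyd B: approximate solutions}

The singular solution is built in stages. Each stage has a small parameter $\delta$ and is described in its own units, on a torus of side at least $\delta^{-25m}$. We fix integers $m\ge100$ and $J\ge2$, then a large exponent $H$, and then a large exponent $K$. We set
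\[
b=\delta^K,\qquad \Omega=\{|x|_\infty\le10\,\delta^{-24m}\}.
\]
Constants in $\les$ and $O(\cdot)$ are independent of $\delta$, which is taken small last. The letter $P$ stands for any power $\delta^{-C}$ whose exponent depends only on $m$, $J$ and the number of derivatives involved. The letter $\Lambda$ stands for a power whose exponent may also depend on $H$ and $K$. Only finitely many such bounds are used, so we may assume
\begin{equation}\label{HK}
\delta^{H/6}P\le\delta,\qquad bP\le\delta
\end{equation}
whenever these products occur.

For a force $f$ of mean zero let
\[
\|f\|_*=\sup\Big\{\int f\cdot w\ :\ \dv w=0,\ \|\na w\|_{L^1}\le1\Big\}.
\]
Gradients have norm zero, and
\begin{equation}\label{star}
\|\dv F\|_*\les\|F\|_{L^\infty},\qquad \|f\|_*\les\|f\|_{L^d}.
\end{equation}
The second bound is Sobolev's inequality, and is uniform in the size of the torus.

A \emph{program} consists of two objects on a time interval of length at most $P$. The first is a continuous path $X(a,t)$ of volume preserving diffeomorphisms, equal to the identity outside $\Omega$ and at both ends of the interval, with $|\na X|\le P$. The second is a diagonal matrix $\Sigma(a,t)=\operatorname{diag}(\Sigma_1,\dots,\Sigma_d)\ge0$, with $\Sigma\ge b\I$ on $\Omega$ and $\|\Sigma\|_{C^2}\le\Lambda$.

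The interval is divided into pieces of length at least $1/\Lambda$. On each piece $X$ is smooth, with derivatives bounded by $\Lambda$, and $\Sigma$ is constant in time. At each endpoint of a piece, $\Sigma$ may undergo $O(1)$ \emph{injections}
\[
\Sigma_i\longmapsto\Sigma_i+\rho^2,\qquad \rho\in C_c^\infty(\Omega),
\]
where $\rho$ and its derivatives are bounded by $\Lambda$. Each injection is paired with an index $j\ne i$, and its \emph{cost} is
\begin{equation}\label{cost}
\sup\ |\rho|\,|\pa_iX|\,|\na_xa_j|\,\Sigma_j^{-1/2}.
\end{equation}
Here and below, functions of the label $a$ are also viewed as functions of $x=X(a,t)$. The velocity and the stress of the program are
\[
\bar u=\pa_tX,\qquad \bar\sigma=(\na X)\Sigma(\na X)^T .
\]
The cost of the program is $\int\|\Delta\bar u+\dv\bar\sigma\|_*dt$ plus the costs of all injections.

We now turn a program of cost $O(\delta)$ into an exact solution. Because of rescaling, we consider the stress equation in the form $\mathcal L\sigma=2k\iota\I$ with a constant $\iota\in[0,1]$. We prescribe $u$, solve this linear equation, and put
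\begin{equation}\label{f}
f=\Rey\,(\pa_tu+u\cdot\na u)-\Delta u-\dv\sigma .
\end{equation}
Let $\e_0$ be a high power of $\delta$, so that all quantities $\Lambda\e_0$ below are much smaller than $b$. Assume $k,\kappa\le\e_0$, and put
\[
r_0=(\kappa\e_0)^{1/2\beta},\qquad \lambda=(\e_0r_0)^{-1},\qquad W=(\na X)(\na X)^T .
\]
We maintain the inequality
\begin{equation}\label{eta}
-\eta W\le\sigma-\bar\sigma\le\eta W,\qquad \eta\le b/2,
\end{equation}
starting from $\eta=b/10$. Three operations are used.

\emph{Moving.} Subdivide the pieces so that $\int\|\na\bar u\|_{L^\infty}dt\le1$ on each. On each piece follow $X(\cdot,\vartheta(t))$, where $\vartheta$ is a smooth monotone reparametrization, constant near the endpoints, with $\dot\vartheta\le2$, $\int|\dot\vartheta-1|\les\e_0$ and $|\ddot\vartheta|\les\e_0^{-1}$. The first four terms of $\mathcal L$ annihilate $\bar\sigma$ and $W$. Hence $|\mathcal L(\sigma-\bar\sigma)|+|\mathcal LW|\le\Lambda\e_0$. Since $W\ge\Lambda^{-1}\I$, the comparison principle preserves (\ref{eta}) with $\dot\eta=\Lambda\e_0$.

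\emph{Waiting.} Before and after every piece and every injection, set $u=0$ for a time $\e_0$. The same argument preserves (\ref{eta}). At the end of a wait, smoothing by the semigroup gives $|\na^n\sigma|\le\Lambda r_0^{-n}$.

\emph{Injecting.} Let $\sigma_1$ be the stress after a wait, and let $\tau=\pa_iX$. By (\ref{eta}), $\na a_j\cdot\sigma_1\na a_j\ge\Sigma_j/2$ on $\Omega$. Define
\[
\omega=\rho\Big(\frac2{\na a_j\cdot\sigma_1\na a_j}\Big)^{1/2},\qquad
\mathcal N=\omega\cos(\lambda a_j)\,\tau\otimes\na a_j .
\]
Then $|\na^n\omega|\le\Lambda r_0^{-n}$, and $|\mathcal N|$ is at most twice the cost (\ref{cost}). Also $\mathcal N^2=0$, because $\tau\cdot\na a_j=0$. With $\psi=-\lambda^{-2}\omega\cos(\lambda a_j)$, the field $v=(\pa_{a_j}\psi)\pa_iX-(\pa_{a_i}\psi)\pa_jX$ is divergence-free, and
\[
v=\lambda^{-1}\big(\omega\sin(\lambda a_j)\tau+O(\Lambda\e_0)\big),\qquad \na v=\mathcal N+O(\Lambda\e_0).
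\]
Take $u=\dot\vartheta v$, where $\vartheta$ increases smoothly from $0$ to $1$ in time $\e_0^4$ and is constant near the endpoints. We compare $\sigma$ with
\[
\sigma_\vartheta=(\I+\vartheta\mathcal N)\sigma_1(\I+\vartheta\mathcal N)^T .
\]
We have $\pa_t\sigma_\vartheta=\dot\vartheta(\mathcal N\sigma_\vartheta+\sigma_\vartheta\mathcal N^T)$. Moreover $v\cdot\na\sigma_\vartheta=O(\Lambda\e_0)$, since $\tau\cdot\na$ does not fall on the phase. The time integral of the diffusion term is at most $\Lambda\kappa\lambda^{2\beta}\e_0^4\le\Lambda\e_0$. As $\int\|\na u\|_{L^\infty}dt\les1$, the comparison principle gives $\sigma=\sigma_\vartheta+O(\Lambda\e_0)$.

At $\vartheta=1$, the mean of $\sigma_\vartheta$ over the phase is $\sigma_1+\rho^2\tau\otimes\tau$, and $\rho^2\tau\otimes\tau$ is exactly the jump of $\bar\sigma$. The other terms have the form $Fe^{in\lambda a_j}$, with $1\le|n|\le2$ and $|F|+r_0|\na F|\le\Lambda$. The next wait convolves them with a kernel whose gradient has $L^1$ norm $O(1/r_0)$. One integration by parts along $\pa_jX$ reduces them to $\Lambda/(\lambda r_0)=\Lambda\e_0$. So (\ref{eta}) holds again, with $\eta$ increased by $\Lambda\e_0$.

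There are at most $\Lambda$ operations, so $\eta$ stays below $b/2$. We estimate $\int\|f\|_*dt$. The moves and the injections contribute a multiple of the cost of the program, plus $\Lambda\e_0$. The error $\sigma-\bar\sigma$ during the moves contributes $bP\le\delta$, and the waits contribute $\Lambda\e_0$. The inertial term contributes $\Rey\,\delta^{-C}$. Finally, between two waits $\int\|\na u\|_{L^\infty}dt\les1$ and $\int\|\na^2u\|_{L^\infty}dt\le\Lambda\lambda$. Differentiating the stress equation, we get $|\na\sigma|\le\Lambda\lambda$ at all times after the first wait. This proves:

\begin{prop}\label{real}
There are exponents $K_1$ and $C$ with the following property. Consider a program of cost $O(\delta)$. Let $\Rey,k,\kappa\le\delta^{K_1}$, and let $\sigma(0)$ be smooth and within $b/10$ of the initial $\Sigma$ in operator norm. Then there is a smooth divergence-free $u$, supported in $\Omega$ and vanishing near both ends of a time interval of length at most $\delta^{-C}$, such that the final stress is within $b/2$ of the final $\Sigma$, and
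\begin{gather*}
\int\|f\|_*dt\les\delta,\qquad |u|+|\pa_tu|+|\na u|+|\sigma|\le\delta^{-C},\\
|f|+|\na\sigma|\les\delta^{-C}\kappa^{-1/2\beta}+\|\na\sigma(0)\|_{L^\infty}.
\end{gather*}
At the final time the last term can be omitted.
\end{prop}

\section{Forced Oldroyd B: concentration of the stress}

We construct a program of small cost that takes one isotropic stress to a smaller and stronger one of the same kind. Isotropic stresses are equilibria, because their divergence is a gradient. Two parallel thin plates of large isotropic stress act as a motor: a small relative change in their tension shears the fluid between them by a large amount. By (\ref{cost}), strongly deformed fluid accepts large injections at small cost. We use this to create many tiny plates, which receive most of the energy in the sense of exponents. We then stack them into a new, much smaller motor.

We write $a=(a',a_d)$ and call the first $d-1$ directions horizontal.

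\subsection*{Plates}
Fix $\varphi_j\in C_c^\infty((-2,2)^d)$, $0\le\varphi_j\le1$, with $\varphi_j=1$ on $[-1,1]^d$ and near the support of $\varphi_{j+1}$. A \emph{plate} with center $y$, length $l$, thickness $h$ and strength $\mu$ is a function
\begin{equation}\label{plate}
\sum_{j=1}^nG_j\,\varphi_j\Big(\frac{a'-y'}l,\frac{a_d-y_d}h\Big)^2,\qquad G_j=\varrho^{2(n-j)}\frac{\mu l}h .
\end{equation}
We require $\delta\le\varrho\le\frac12$, $G_1\le1$, and $n\le n_0$ for a constant $n_0=n_0(m,J,H,K)$. We call the terms of the sum \emph{levels}, and the box $|a'-y'|_\infty\le l$, $|a_d-y_d|\le h$ the \emph{core}.

There will be at most $P$ plates. They will have $l^{\pm1},\mu^{\pm1}\le P$ and $\delta^H\le h\le\delta^{H/2}$, and their heights $y_d$ will differ by at least $1/P$. Their neighborhoods
\[
\mathcal O=\{|a'-y'|_\infty<3l,\ |a_d-y_d|<\sqrt h\}
\]
are then disjoint. On $\mathcal O$ we write $F=O_*(s)$ if $F$ and its derivatives with respect to $\pa_{a'}$ and $h\pa_{a_d}$ are bounded by $sP$. We denote any such derivative by $D$.

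The matrix $\Sigma$ will be the sum of a background and of one diagonal matrix $S$ for each plate. The matrix $S$ vanishes until the construction of its plate begins, and it is isotropic at the final time. We first prescribe an \emph{outer} volume preserving flow $Y$ with velocity $U$, which ignores the resistance of the plates to shear. It equals the identity at both ends of the time interval, and $|\na Y|\le P$. On each $\mathcal O$ we will have, for some $t_0\ge1/P$,
\begin{equation}\label{hyp}
\begin{gathered}
\na Y,\ \pa_t\na Y=O_*(1),\qquad S=O_*(1/h),\\
|DS_d|\le P(1+S_d),\qquad 1+S_d(t)\le P(1+S_d(t-t_0)).
\end{gathered}
\end{equation}
For negative times $Y$ and $S$ are given their initial values. The bound on $DS_d$ holds for (\ref{plate}) and its partial sums because the cutoffs are nested.

We now correct $Y$ inside the plates. For a volume preserving map, put $\tau_i=\pa_iY$ for $i<d$ and $\nn=\na_xa_d$, and let $(\mathfrak g^{ij})$ be the inverse of $(\tau_i\cdot\tau_j)$. Define the \emph{slip} $q=q(Y)\in\mathbb R^{d-1}$ by $\pa_dY=q_i\tau_i+\nn/|\nn|^2$, with summation over horizontal indices. Since $\I=\mathfrak g^{ij}\tau_i\otimes\tau_j+\nn\otimes\nn/|\nn|^2$, we have
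\begin{equation}\label{split}
(\na Y)S(\na Y)^T=\frac{S_d}{|\nn|^2}\Big[\I+q_i(\tau_i\otimes\nn+\nn\otimes\tau_i)\Big]+(\mathsf T^{ij}+S_dq_iq_j)\,\tau_i\otimes\tau_j ,
\end{equation}
where $\mathsf T^{ij}=S_i\delta_{ij}-S_d|\nn|^{-2}\mathfrak g^{ij}$. The fields $\tau_i$ are divergence-free in $x$, so the tension $\mathsf T$ exerts the force
\[
\M(Y)=\dv_x(\mathsf T^{ij}\tau_i\otimes\tau_j)=\pa_{a_i}(\mathsf T^{ij}\tau_j).
\]
This force vanishes if $S$ is isotropic and $Y$ is a horizontal shear followed by a translation.

The slip that balances elastic and viscous shear stress solves
\begin{equation}\label{ode}
\pa_tq^0+\frac{S_d}{|\nn|^2}\,q^0=\pa_tq(Y),\qquad q^0(0)=0 .
\end{equation}
We claim that
\begin{equation}\label{qb}
(1+S_d)|Dq^0|\le P
\end{equation}
for derivatives $D$ of each order, including zero. Indeed $|q^0|\le P$. As $S_d$ is nondecreasing in time, Duhamel's formula on $[t-t_0,t]$ gives $|q^0(t)|\le Pe^{-S_d(t-t_0)/P}+P/S_d(t-t_0)$. With (\ref{hyp}) this is the claim for order zero. A derivative of $q^0$ solves the same equation, with a right side bounded by $P$ in view of (\ref{hyp}) and the claim for lower orders. So (\ref{qb}) follows by induction. In particular $\xi^0=q^0-q(Y)$ and $\pa_t\xi^0$ are $O_*(1)$, and they vanish off the plate.

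At the final time $q(Y)=0$, so integrating (\ref{ode}) gives $|q^0|\le PS_d$. We continue with $Y$ equal to the identity for a further time $t_1=P/\delta$. After that $|q^0|\le PS_de^{-S_dt_1}\le\delta$. During one more unit of time we multiply $q^0$ by a smooth cutoff decreasing to zero. Now $\xi^0$ vanishes at both ends of the time interval, and (\ref{ode}) fails only in the last unit of time, by $O(\delta)$.

Put $z=a_d-y_d$. For a horizontal field $\xi=O_*(1)$ supported in $|a'-y'|_\infty\le2l$, $|z|\le3h$, define
\[
\Phi=\zeta(z/\sqrt h)\int_0^z\!\!\int_0^{z_1}\xi(a',z_2)\,dz_2dz_1 .
\]
Here $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Let $Z[\xi]$ be the time one map of the divergence-free field $(\pa_z\Phi,-\dv_{a'}\Phi)$. In the coordinates $(a',z/h)$, the horizontal component of this field is $O_*(h)$. The vertical component is $O_*(h)$ for $|z|\le4h$ and $O_*(\sqrt h)$ on all of $\mathcal O$. Also $\pa_z^2\Phi=\xi+O_*(\sqrt h)$, with no error for $|z|\le4h$. Expanding the flow to first order, we obtain for $|z|\le3h$
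\[
Z'-a'=O_*(h),\qquad Z_d-a_d=O_*(h^2),\qquad \na Z=\I+\xi\otimes e_d+O_*(h).
\]
Multiplying a matrix on the right by $\I+\xi\otimes e_d$ keeps $\tau_i$ and $\nn$ and adds $\xi$ to $q$. Hence, for $|z|\le3h$,
\[
E[\xi]:=q(Y\circ Z[\xi])-q(Y)-\xi=O_*(h).
\]
These estimates can be differentiated with respect to time, and with respect to $\xi$ in directions of size $O_*(1)$. We choose
\[
\xi=\xi^0-\tilde\zeta(z/h)E[\xi^0],\qquad X=Y\circ Z[\xi],
\]
where $\tilde\zeta\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$. Then $E[\xi]-E[\xi^0]=O_*(h^2)$, and so on the plate
\begin{equation}\label{qX}
q(X)=q^0+O_*(h^2),\quad \tau_i(X)=\tau_i(Y)+O_*(h),\quad \nn(X)=\nn(Y)+O_*(h).
\end{equation}

We compute the force. The velocity of $X$ is $U$ plus the push-forward by $Y$ of $v=\pa_tZ\circ Z^{-1}$. On $\mathcal O$ we have $v=(\pa_z\pa_t\Phi,0)+O_*(h^{3/2})$, and thus $\na v=\pa_t\xi^0\otimes e_d+O(\sqrt hP)$ and $v\cdot\na\na Y=O(\sqrt hP)$. The added viscous stress is therefore
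\[
\pa_t\xi^0_i\,(\tau_i\otimes\nn+\nn\otimes\tau_i)+O(\sqrt hP).
\]
By (\ref{ode}), (\ref{qb}) and (\ref{qX}), it cancels the shear term of (\ref{split}), written for $X$, up to $O(\sqrt hP)$. In the last unit of time there is a further error $O(\delta)$. The multiple of $\I$ in (\ref{split}) is a pressure.

The force exerted by the term $S_dq_iq_j$ is $O(P)$, by (\ref{qb}). The difference $\M(X)-\M(Y)$ at a given point $x$ is also $O(P)$. This follows from (\ref{qX}), because $\M(Y)=O_*(1/h)$ and the two labels of $x$ differ by $O(hP)$ in the coordinates $(a',z/h)$. These forces have mean zero and are supported in a set of measure $O(hP)$. By (\ref{star}) they have norm $O(h^{1/d}P)$. Using (\ref{HK}) we arrive at:

\begin{prop}\label{thin}
Assume (\ref{hyp}). On a time interval longer by at most $P$, there is a volume preserving path $X$ with $|\na X|\le P$, equal to $Y$ outside the sets $\mathcal O$ and to the identity at both ends, such that (\ref{qb}) and (\ref{qX}) hold and
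\[
\int\Big\|\Delta\bar u-\Delta U+\sum_{\rm plates}\Big(\dv\big[(\na X)S(\na X)^T\big]-\M(Y)\Big)\Big\|_*dt\les\delta .
\]
\end{prop}

It remains to design $Y$ and the injections. We must bound $\int\|\Delta U+\sum\M(Y)\|_*dt$ and the costs (\ref{cost}). Both are unchanged if we change the unit of length, or multiply the stress by a constant and divide time by the same constant.

\subsection*{Motors}
A \emph{motor} of length $L$, gap $r$ and strength $\mu$ is a family of $2N$ plates of length $L$, strength $\mu/N$ and equal thickness, with centers $(0,\pm z_j)$, $rL\le z_j\le2rL$. We work in units in which $L=\mu=1$. The \emph{channel} of the motor is the set $|x'|_\infty\le\frac12$, $|x_d|\le\frac r2$.

Let $\Gamma\ge1$ satisfy $\Gamma^2r\le\delta^3$. Let $\gamma(t)\in\mathbb R^{d-1}$ start at $0$ and consist of $O(1)$ \emph{strokes}. On each stroke $\dot\gamma$ is constant, possibly zero, with $|\dot\gamma|\le\delta^2$, and the duration lies between $1$ and $\Gamma\delta^{-2}$. We want the shear flow $(x_d\dot\gamma,0)$ in the channel.

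Choose $\chi_0\in C_c^\infty(-1,1)$ with integral zero and equal to $1$ on $[-\frac12,\frac12]$, and put $\chi(x')=\prod_i\chi_0(x_i)$. For each $i<d$ we can write $\chi=\pa_i\mathcal X_i$, without summation, with $\mathcal X_i\in C_c^\infty((-1,1)^{d-1})$. Let $\theta(z)$ be even and equal to $1$ near $0$. For $z>0$ let it drop by $1/N$ inside each core, following a fixed smooth profile, and be locally constant elsewhere. Set $\Psi(z)=\zeta(z)\int_0^z\int_0^{z_1}\theta$. Then
\[
|\Psi|+|\Psi'|\les r,\qquad \Psi''=\theta+O(r),\qquad |\theta'|\les(Nh)^{-1}.
\]
Define a function $a_d(x,t)$ and the velocity by
\[
x_d=a_d-(\gamma\cdot\na\chi)(x')\Psi(a_d),\qquad \psi=\dot\gamma\,\chi(x')\Psi(a_d),\qquad U=(\pa_d\psi,-\dv_{x'}\psi).
\]
On a surface where $a_d$ is constant, written as a graph $x_d(x',t)$, we have
\[
U_d-U'\cdot\na_{x'}x_d=-(\dot\gamma\cdot\na\chi)\Psi(a_d)=\pa_tx_d .
\]
So $a_d$ is indeed the vertical label. The horizontal motion is given by
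\[
\dot x'=\frac{\dot\gamma\,\chi(x')\Psi'(a_d)}{1-(\gamma\cdot\na\chi)(x')\Psi'(a_d)} .
\]
It follows that $Y-a$ and its horizontal derivatives are $O(\Gamma r)$, and that $\na Y$ and $\pa_t\na Y$ are $O_*(1)$ near the plates. The field $U$ is supported in $|x|_\infty\le1$, and it is the desired shear in the channel. Retracing $\gamma$ undoes the flow.

Since $\na a_d=e_d+O(\Gamma r)$ and $\na^2a_d=O(\Gamma)$, we have $\na U=\chi\theta(a_d)\,\dot\gamma\otimes e_d+O(\Gamma r)$. Hence
\[
\Delta U=\dot\gamma\,\chi(a')\theta'(a_d)+O(\Gamma r|\theta'|)+\dv O(\Gamma r).
\]
We arrange that
\begin{equation}\label{tension}
S_i-S_d=-\dot\gamma_i\mathcal X_i(a')\theta'(a_d),\qquad i<d .
\end{equation}
To do so, let $\phi$ be a cutoff supported in the cores and equal to $1$ on the supports of $\mathcal X_i\theta'$. At a jump $[\dot\gamma]$, inject $C\delta^2(Nh)^{-1}\phi^2$ into $S_d$, and inject
\[
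\phi^2\big(C\delta^2(Nh)^{-1}-[\dot\gamma_i]\mathcal X_i\theta'\big)
\]
into $S_i$. For large $C$ these are squares of smooth functions. In the cores $S\ge(Nh)^{-1}\I$, so (\ref{qb}) and (\ref{qX}) give $q(X)=O(hP)$, and $\na X$ is close to $\I$. Each injection therefore costs $O(\delta)$. The injections preserve (\ref{hyp}) and the bound $|S|+|\na_{a'}S|\les(Nh)^{-1}$.

By (\ref{tension}), $\M(Y)=-\dot\gamma\chi(a')\theta'(a_d)+O(\Gamma r/(Nh))$ on the plates. So $\Delta U+\sum\M(Y)$ is the sum of $\dv O(\Gamma r)$ and of a mean zero force of size $\Gamma r/(Nh)$. That force is supported on surfaces $a_d=\text{const}$, which are graphs of small slope, with $a_d$ in a set of measure $O(Nh)$. If $w$ has mean zero on $[-3,3]^d$, the integral of $|w|$ over each graph is $O(\|\na w\|_{L^1})$. Thus $\|\Delta U+\sum\M(Y)\|_*\les\Gamma r$. The total duration is $O(\Gamma\delta^{-2})$, and we conclude:

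\begin{prop}\label{motor}
If $\Gamma^2r\le\delta^3$, a motor of gap $r$ can perform in its channel $O(1)$ horizontal shears, each of size at most $\Gamma$, at total cost $O(\delta)$. Its plates are isotropic whenever $\dot\gamma=0$.
\end{prop}

During strokes with $\dot\gamma=0$ we may apply other divergence-free flows supported in the channel. They do not affect the motor, and they cost at most a multiple of $\int\|\na U\|_{L^\infty}dt$.

\subsection*{Creating plates}
Take a motor with $L=\mu=1$, $r=\delta^{15}$ and $\Gamma=\delta^{-6}$. Let $1/P\le R\le\delta^{17}$. Consider \emph{sites} $y$ with $|y'|_\infty\le\frac14$ and $|y_d|\le\delta r$, which remain at mutual distance at least $4R$ under all horizontal shears of size at most $\Gamma$. We want to create translates of one plate (\ref{plate}), with $\varrho=\delta$, strength at most $\delta^{15}$, and $G_1$ not exceeding the background. We assume that the present outer map is a translation near each of them, and places it within distance $\delta^7R$ of a site. Each site holds at most four plates, counting those already present, which obey the same bounds.

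A \emph{tilt} by $\varsigma$ in the direction $i<d$ is the unit time flow of a divergence-free field which equals $\varsigma(x_i-y_i)e_d$ within distance $R$ of each current site $y$. We take this field supported within distance $2R$ of the sites, with gradient $O(|\varsigma|)$. The tilt costs $O(|\varsigma|)$.

For $\lambda=\delta^{\pm1}$, let $\mathcal E_i(\lambda)$ be a tilt by $\delta^2$, followed by the shear $\gamma=(\lambda-1)\delta^{-2}e_i$, followed by a tilt by $-\delta^2/\lambda$. Near the sites it acts in the plane $(e_i,e_d)$ by
\[
\begin{pmatrix}1&0\\-\delta^2/\lambda&1\end{pmatrix}
\begin{pmatrix}1&\gamma_i\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \delta^2&1\end{pmatrix}
=\begin{pmatrix}\lambda&\gamma_i\\0&\lambda^{-1}\end{pmatrix}.
\]
Its tilts cost $O(\delta)$. Along the way $\delta\le|\tau_i|=|\nn|\les\delta^{-1}$ and $|q(Y)|\les\delta^{-3}$.

We add the levels one at a time, at all sites simultaneously. Suppose the levels below $j$ are in place. On the support of level $j$, all diagonal entries of $\Sigma$ are then at least $\delta^2G_j$.

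First, for each $i<d$, perform $\mathcal E_i(\delta)$, inject level $j$ into $\Sigma_i$ with paired index $d$, and undo $\mathcal E_i(\delta)$. At the injection $|\pa_iX|$ and $|\na a_d|$ are $O(\delta)$, so the cost (\ref{cost}) is $O(\delta^{-1}\delta^2)$.

Next perform $\mathcal E_1(\delta^{-1})$. Before injecting into $\Sigma_d$ we must remove the slip. On the support of level $j$, the entry $S_d$ has been independent of $a$ at all earlier times. So $q^0$ equals there a constant vector $q_*$, the same for all the new plates. During one more stroke, the coefficient in (\ref{ode}) is constant, with time integral $\Theta\ge0$, and $q(Y)$ changes linearly by an amount $q_+$ of our choice. At the end of it
\[
q^0=e^{-\Theta}q_*+\frac{1-e^{-\Theta}}\Theta\,q_+ ,
\]
with the fraction read as $1$ if $\Theta=0$. This vanishes for some $q_+$ with $|q_+|\le|q_*|$.

We check that this stroke is allowed. Since $\pa_t\xi^0=-S_d|\nn|^{-2}(\xi^0+q(Y))$, we have $|q_*|\le2\sup|q(Y)|$, the supremum being taken since the construction of the plate began. This supremum at most triples at each level, so it stays $O(\delta^{-3})$. The stroke thus has size at most $\lambda^2|q_+|\les\delta^{-5}$, which is below $\Gamma$.

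After this stroke $q(X)=O(hP)$, so $|\pa_dX|$ and $|\na a_1|$ are $O(\delta)$. Inject level $j$ into $\Sigma_d$ with paired index $1$, at cost $O(\delta)$. Then undo the stroke and $\mathcal E_1(\delta^{-1})$. The plate is isotropic again.

Throughout, the plates stay within distance $O(\delta R)$ of their sites, where the outer map is affine. Each injection multiplies $1+S_d$ by $O(\delta^{-2})$, and successive injections into $S_d$ are separated by strokes. So (\ref{hyp}) holds.

It remains to bound the tension. A plate of strength $\mu\le\delta^{15}$ has $|\na_{a'}S|\les\mu/h$, and so $|\M(Y)|\les\delta^{-3}\mu/h$. Each surface $a_d=\text{const}$ is mapped into a hyperplane, with area factor $|\nn|\ge\delta$. The force has mean zero, so the trace and Poincar\'e inequalities in the ball $B(y,R)$ give
\[
\Big|\int\M(Y)\cdot w\Big|\les\delta^{-4}\mu\int_{B(y,R)}|\na w| .
\]
The balls are disjoint. Hence the plates at the sites contribute $O(\delta^{11})$ to the norm $\|\cdot\|_*$, whatever their number. They do so for a time $O(\delta^{-8})$. This proves:

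\begin{prop}\label{pump}
Under the assumptions above, the new plates can be added to $\Sigma$ as isotropic stresses at total cost $O(\delta)$. The outer map returns to its previous value.
\end{prop}

\noindent{\bf Remark.} The same moves create a \emph{patch} $\sum_jG_j\varphi_j(a/l)^2\,\I$, with $G_j=\delta^{-2}G_{j-1}$, supported within distance $\delta^7R$ of a site at the origin which holds no plates yet. We count the patch in the background. Then $X=Y$ on it and $\Theta=0$. The force it exerts is estimated below with the rest of the background.

\subsection*{Stacking plates}
A \emph{configuration} with parameter $\delta$ is a function $G$ which is the sum of a smooth background $B\ge0$ and of the plates of two motors $\mathsf M_0$ and $\mathsf M_1$. Both motors have $N=1$ and strength $1$. The motor $\mathsf M_0$ has length $\delta^{-24m}$ and gap $\delta^{23m}$, and $\mathsf M_1$ has length $1$ and gap $\delta^{15}$. We require
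\[
b\le B\le3b\ \text{ on }\Omega,\qquad \|B\|_{C^2}\le\delta^{-4H}.
\]
By Proposition \ref{motor}, $\mathsf M_0$ can perform shears of size $\delta^{-10m}$. The set $|x|_\infty\le3$ stays in its channel during these shears.

Starting from $\Sigma=G\I$, we build motors $\mathsf M_2,\dots,\mathsf M_{J+1}$ of gap $r=\delta^{15}$. Suppose $\mathsf M_i$ is built and the outer map is the identity. We use the units of $\mathsf M_i$. Its flow does not reach the earlier motors, whose heights are at least $r\delta^{-m}$. Put
\[
l=\delta^m,\qquad N=\lceil\delta^{45}l^{-d}\rceil,\qquad R=\delta^{-8}l .
\]
The motor $\mathsf M_{i+1}$ is to have length $l$ and strength $\delta^{60}l^{-d}$, with plates at the heights $\pm lr(1+j/N)$, $1\le j\le N$. These heights differ by at least $\delta^{4m}$, and each plate has strength at most $\delta^{15}$. In the original units, every new plate has thickness $\delta^H$, and $n$ is the least integer with $G_1\le b$. This determines $n_0$.

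We first scatter the fluid that will carry the new plates. The box $|x'|_\infty\le\frac14$, $|x_d|\le\delta r/2$ contains $\gtrsim\delta^{16}R^{-d}\ge\delta^{40}l^{-d}$ points of the lattice $10R\mathbb Z^d$. Choose $2N$ of them as targets, and raise the $j$th by $j\delta^{4m}=O(\delta^{45}l)$. The target heights then differ by at least $\delta^{4m}$.

We use the following move. Let $\mathsf M_0$ perform a shear $\gamma$ after which the centers of the future plates are at mutual distance at least $1$. Translate a neighborhood of the $j$th plate vertically by $v_j$, $|v_j|\le\delta r$, for all $j$ at once. This is done by a divergence-free field supported in balls of radius $r/4$ about the centers, with gradient $O(\delta)$. Then perform the shear $-\gamma$. The move costs $O(\delta)$. It translates a neighborhood of the $j$th plate by $v_j(e_d-\gamma)$, and it fixes all points with $|x_d|\ge r/2$.

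One move with $\gamma=\delta^{-5m}e_1$ brings the centers to the target heights. It leaves their horizontal coordinates below $\frac12\delta^{-5m}$. For each horizontal basis vector $e$, one move with $\gamma=\delta^{-10m}e$ and $|v_j|\le\delta^{5m}$ then gives the coordinate along $e$ its target value. These moves are admissible, because the heights stay $\frac12\delta^{4m}$ apart and the shear separates the centers by at least $\frac12\delta^{-6m}-\delta^{-5m}$.

The centers are now admissible sites. Two of them in different layers of the lattice differ in height by at least $9R$. Two in the same layer drift relative to each other by only $O(\delta^{39}l)$ under shears of size $\delta^{-6}$. We let $\mathsf M_i$ create the plates by Proposition \ref{pump}, and then we undo the scattering. During the scattering and its reversal, the plates outside $\mathsf M_0$ are isotropic and undergo only horizontal shears and translations. So $\M(Y)=0$ for them. The outer map is the identity again, and $\mathsf M_{i+1}$ is in place at cost $O(\delta)$.

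Finally we renew $\mathsf M_0$ and the background. Let $\delta^{3/2}\le\delta_+\le\delta$ be the parameter of the next stage, and set
\begin{equation}\label{gain}
\nu=(dm-60)J-15,\qquad A=\delta^{-\nu},\qquad \ell=\delta^{mJ+26}\delta_+^{24m},\qquad b_+=\delta_+^K .
\end{equation}
Assume $Ab_+\ge10b$. We work in the units of $\mathsf M_{J+1}$, with one site at the origin and $R=\delta^{17}$. First create a patch with $l=\delta^{25}$ whose value on $[-l,l]^d$ is $Ab_+$ in the original units. Then create two motors with $N=1$ and strength $\delta^{15}$. One has length $\delta^{26}$ and gap $\delta_+^{23m}$. The other has length $\delta^{26}\delta_+^{24m}$ and gap $\delta_+^{15}$. In the original units both have strength $A$, and the second has length $\ell$.

The whole outer flow consists of $O(1)$ strokes, tilts and vertical translations. After cancelling retraced moves, $Y$ is at each time a composition of an absolutely bounded number of them. So $|\na Y|\le P$, the duration is at most $P$, and all higher derivatives are bounded by $\Lambda$. Proposition \ref{thin} turns $Y$ into a program. The background, patch included, is at most $bP$ on $\Omega$. Its stress differs from the pressure $B(a)\I$ by $O(bP)$, so it costs $bP\le\delta$.

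The final $\Sigma$ is isotropic, and we write it as $AG_+(a/\ell)\I$. We count everything except the last two motors in the new background $B_+$. The new box $\Omega$ lies where the patch is constant, and it meets no older plate. So $b_+\le B_+\le3b_+$ there. We also have
\[
\|B_+\|_{C^2}\le A^{-1}(\delta^{-4H}+P\delta^{-3H})\le\delta_+^{-4H},
\]
and the new thickness $\delta^H/\ell$ lies in $[\delta_+^H,\delta_+^{H/2}]$ for large $H$. We have established:

\begin{prop}\label{conc}
Let $G$ be a configuration with small parameter $\delta$. Let $\delta^{3/2}\le\delta_+\le\delta$ and $Ab_+\ge10b$, in the notation (\ref{gain}). There is a program of cost $O(\delta)$ leading from $G\I$ to $AG_+(\cdot/\ell)\I$, where $G_+$ is a configuration with parameter $\delta_+$.
\end{prop}

\section{Forced Oldroyd B: singular solutions}

\begin{thm}\label{main}
Let $k\ge0$, $\kappa>0$ and $s>1$. Assume one of the following:
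\begin{enumerate}
\item[(i)] $d=2$, $0<\beta<1$ and $\Rey\ge0$;
\item[(ii)] $d=3$, $0<\beta\le1$ and $\Rey=0$.
\end{enumerate}
There is $\e>0$ such that for every $\eta>0$ there exist $T<\infty$ and a solution $(u,p,\sigma,g)\in C^\infty(\mathbb T^d\times[0,T))$ of (\ref{mom}), (\ref{sig}) with the following properties. The initial data are $u(0)=0$ and $\sigma(0)=G_{\rm in}\I$ with $G_{\rm in}\ge1$. The stress is positive definite. The force satisfies
\[
\|g\|_{L^{1+\e}(0,T;C^\e)}+\|g\|_{L^2(0,T;L^2)}<\eta ,
\]
and
\[
\limsup_{t\to T}\|\sigma(t)\|_{L^s}=\infty .
\]
\end{thm}

\begin{proof}
Fix $\alpha_0$ with $\max(2\beta,d/s,d/2)<\alpha_0<d$. For $0<c\le1/(2\nu)$ put
\[
\alpha=\frac{\nu}{mJ+26+24m(1+c\nu)} .
\]
We choose $m$ and then $J$ so large that $\alpha\ge\alpha_0$ for all such $c$. Note that $\alpha\le d-60/m$. This fixes $H$, $K$, $K_1$ and the exponent in Proposition \ref{real}, none of which depends on $c$. We take $c$ small, and then $\delta_0$ small. Define
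\[
\delta_{n+1}=\delta_n^{1+c\nu},\qquad A_n=\delta_n^{-1/c},\qquad \ell_n=A_n^{-1/\alpha}.
\]
The ratios $A_{n+1}/A_n$ and $\ell_{n+1}/\ell_n$ are the numbers $A$ and $\ell$ of (\ref{gain}) for $\delta=\delta_n$, $\delta_+=\delta_{n+1}$. If $cK\le\frac12$, then $Ab_+/b=\delta_n^{-\nu(1-cK)}\ge10$.

At stage $n$ we measure length in units of $\ell_n$, stress in units of $A_n$, and time in units of $1/A_n$. The coefficients become
\[
\Rey\,A_n^{1-2/\alpha},\qquad k/A_n,\qquad \kappa A_n^{2\beta/\alpha-1},
\]
and $\iota=1/A_n$. We have $\alpha\ge\alpha_0>2\beta$, and $\alpha\le2-60/m$ in the case where $\Rey$ may be positive. So the three coefficients are bounded by a negative power of $A_n$ which does not depend on $c$. For small $c$ they are below $\delta_n^{K_1}$.

The initial stress, in the units of stage $0$, is a configuration with parameter $\delta_0$. Its background is $1/A_0$ plus $b$ times a cutoff equal to $1$ on $\Omega$ and supported in $2\Omega$. Then $G_{\rm in}\ge1$.

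Suppose that at time $t_n$ the rescaled stress is within $\delta_n^K/10$ of $G\I$, where $G$ is a configuration with parameter $\delta_n$. Propositions \ref{conc} and \ref{real} continue $u$ and $\sigma$ up to a time $t_{n+1}$. The final error is at most $b/2\le Ab_+/10$, so the hypothesis holds at stage $n+1$. The velocity vanishes near each $t_n$, so the stages join smoothly. In what follows $C$ is independent of $c$. Since $t_{n+1}-t_n\le A_n^{Cc-1}$, the times $t_n$ converge to a finite $T$.

Equation (\ref{sig}) holds on $[0,T)$, and $\sigma$ is positive definite by the comparison principle. With $f$ as in (\ref{f}), equation (\ref{mom}) holds with $g=\na\Delta^{-1}\mathbb Pf$ and a smooth pressure. On the ball of radius $\ell_n$ we have $\sigma(t_n)\ge\frac12A_n^{1-cK}\I$. Hence, for small $c$,
\[
\|\sigma(t_n)\|_{L^s}\gtrsim A_n^{1-cK-d/(\alpha s)}\longrightarrow\infty .
\]

We estimate $g$. The integral of $\|f\|_*$ is invariant under the change of units. On stage $n$, Proposition \ref{real} therefore gives
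\[
\int_{t_n}^{t_{n+1}}\|f\|_*dt\les A_n^{-c},\qquad \|f\|_{L^\infty}\le A_n^{C}.
\]
Each entry of a Littlewood-Paley block $\Delta_jg(x)$ is the pairing of $f$ with a divergence-free field $w$ with $\|\na w\|_{L^1}\les1$ and $\|w\|_{L^1}\les2^{-j}$. Thus $\|\Delta_jg\|_{L^\infty}\les\min(\|f\|_*,2^{-j}\|f\|_{L^\infty})$, and $\|g\|_{C^\e}\les\|f\|_*^{1-\e}\|f\|_{L^\infty}^\e$. If $\e$ is small enough in terms of $c$, H\"older's inequality gives
\[
\int_{t_n}^{t_{n+1}}\|g\|_{C^\e}^{1+\e}dt\les A_n^{-c(1-\e^2)+2C\e}\le A_n^{-c/2}.
\]

For the $L^2$ bound, note that on stage $n$ the velocity is supported in a set of measure at most $A_n^{Cc}\ell_n^d$, and $|\na u|+|\sigma|\le A_n^{1+Cc}$. Therefore
\[
\frac d{dt}\|\sigma\|_{L^2}\les1+\|(\na u)\sigma\|_{L^2}\les A_n^{2+Cc}\ell_n^{d/2}.
\]
The numbers $A_n\ell_n^{d/2}$ increase faster than geometrically, because $\alpha>d/2$. Summing over the stages up to $n$, we get $\|\sigma\|_{L^2}\les A_n^{1+Cc}\ell_n^{d/2}$ on stage $n$.

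The velocity terms in $g$ obey the same bound. Indeed, in the units of the stage, $\na u$, $u\otimes u$ and $\pa_tu$ are bounded by $\delta_n^{-C}$ and supported in $\Omega$. As $\pa_tu$ has mean zero, its $\dot H^{-1}$ norm is at most $\delta_n^{-C}$ too. Hence
\[
\int_{t_n}^{t_{n+1}}\|g\|_{L^2}^2dt\les A_n^{1+Cc-d/\alpha},
\]
and the exponent is negative for small $c$. Both series converge, and their sums tend to zero with $\delta_0$.
\end{proof}

\noindent{\bf Remark.} With $g=0$, the same data give a global solution in which the fluid stays at rest. By (\ref{en}), the solutions of Theorem \ref{main} have bounded energy and finite dissipation. So $L^1$ is the only Lebesgue space $L^s$, $s\ge1$, in which the stress obeys an a priori bound. Solutions independent of $x_3$ extend case (i) to $d=3$ with any $\Rey\ge0$.

\section{Conclusion}

For forces in the class (\ref{class}), the stress of a two dimensional Oldroyd-B fluid stays bounded when $\beta=1$ and can blow up for each $0<\beta<1$. In three dimensional creeping flow the Laplacian itself does not prevent blow up. In both cases the stress reaches the size $\ell^{-\alpha}$ at scale $\ell$, with $\alpha$ as close to the energy exponent $d$ as we wish. The force is small and subcritical, but it is not smooth at the singular time. The proof does not decide whether blow up occurs with a force that is smooth through that time, or with no force. Nor does it cover $d=3$, $\beta=1$ with inertia.

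\end{document}
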